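\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}

\begin{document}
\title{Diagonal covers of grids and a conjecture of Gardner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Martin Gardner's conjecture on the minimum no-three-in-a-line problem: for odd $n>1$, a maximal placement of queens on the $n\times n$ board, with no three in a line, has at least $n+1$ queens. The open case was $n\equiv 3 \bmod 4$. We settle it by classifying the grids of size $(r+1)\times(r+1)$ that can be covered by $r$ lines of slope $1$ and $r$ lines of slope $-1$. The classification rests on the complete symmetric moments of an exponentiated zero-sum grid.
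\end{abstract}

\maketitle

\section{Introduction}
Consider a finite grid $X\times Y\subseteq \R^2$, whose rows and columns need not be evenly spaced, together with some lines of slope $\pm1$. One may ask:
\begin{itemize}
\item[$\bullet$] how many such lines does it take to cover the grid?
\item[$\bullet$] which grids can be covered most economically?
\item[$\bullet$] can the lines of an economical cover be produced by queens on a chessboard?
\end{itemize}
These questions lie behind a problem that Martin Gardner \cite{G} posed in 1976. Call a placement of queens on the $n\times n$ board \emph{good} if no three queens share a row, a column, or a diagonal of either slope, and if a further queen on any empty square would create three that do. Let $m_3(n)$ be the least number of queens in a good placement. Gardner conjectured that $m_3(n)\geq n+1$ for odd $n>1$; see \cite{OSW}.

The known lower bounds are due to Cooper, Pikhurko, Schmitt and Warrington, and to Oh, Schmitt and Wang.

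\begin{thm}[\cite{CPSW, OSW}]\label{thm: known}
We have $m_3(n)\geq n$ if $n\not\equiv 3 \bmod 4$, and $m_3(n)\geq n-1$ if $n\equiv 3\bmod 4$. If $n\equiv 1\bmod 4$ and $n>1$, then $m_3(n)\geq n+1$.
\end{thm}

For $n\equiv 3\bmod 4$, this falls two queens short of the conjecture. In this paper we close the gap.

\begin{thm}[Gardner's conjecture]\label{thm: G}
If $n\equiv 3\bmod 4$, then $m_3(n)\geq n+1$. Consequently, $m_3(n)\geq n+1$ for every odd $n>1$, and $m_3(n)\geq n$ for every $n$.
\end{thm}

The bound is attained for $n=3,5,7,9,11$, while $m_3(n)=n$ for $n=4,6,10$ \cite{CPSW}. We do not improve the bound for even $n$.

A counterexample to Theorem~\ref{thm: G} would produce a cover of a grid by the smallest conceivable number of lines. We determine all the grids that have such a cover.

\begin{thm}[Tightly covered grids]\label{thm: C}
Let $X,Y\subseteq\R$ have $r+1$ elements each, where $r\geq 1$. Then $X\times Y$ can be covered by $r$ lines of slope $1$ and $r$ lines of slope $-1$ if and only if $r$ is odd, and $X$ and $Y$ are translates of a single set of one of the following kinds:
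\begin{itemize}
\item[(i)] $P\cup -P$, where $P$ is an arithmetic progression with $(r+1)/2$ terms;
\item[(ii)] an arithmetic progression with $r+3$ terms, symmetric about $0$, from which a pair $\pm z$ has been removed;
\item[(iii)] $\{\pm a\pm b\pm c\}$, in which case $r=7$.
\end{itemize}
\end{thm}

Our point of departure is Nica's Complete Coefficient Theorem \cite{N}. Its proof expands a weighted sum over a grid in terms of the complete symmetric moments of the sides; when these moments vanish, the usual degree restriction can be exceeded. We run this mechanism backwards. We take a polynomial that vanishes on the grid, raise its degree past the restriction, and read off a relation between the first moments that survive. Over the grid itself, the first moment of a side $X$ is just the sum of its elements, and relations between such sums are the ones exploited in \cite{OSW}. We work instead over the exponentiated grid, where the first moment is $\sum_{x\in X}q^x$. This function of $q$ determines $X$, so a relation between first moments becomes an equality between sets (Theorem~\ref{thm: sym}). Exponentiated grids have been used before with the Coefficient Theorem, notably by K\'arolyi and Nagy \cite{KN}.

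Several other ingredients have a history. The passage from placements to polynomials follows \cite{CPSW}, and the use of coordinate sums follows \cite{OSW}. The count along the border of a grid, the parallelogram law, and the shape of the set of diagonals in Section~\ref{sec: G} are familiar from Weakley's work on queen domination \cite{W}. That work led to the theorem of Finozhenok and Weakley \cite{FW} that $(n-1)/2$ queens can dominate the $n\times n$ board only for $n=3$ and $n=11$. Our last section is a counterpart of their theorem with two queens on each line. It does not seem to follow from it, as there is no evident reason for a good placement to contain a dominating set of half its size. Diagonal covers of unevenly spaced grids were also studied by Karandikar and Dutta \cite{KD}.

\section{Tight covers}
We refer to the line $x-y=d$ as the \emph{diagonal} $d$, and to the line $x+y=s$ as the \emph{antidiagonal} $s$. All sets in this section are finite subsets of $\R$.

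\begin{defn}
A pair $(D,S)$ \emph{covers} $X\times Y$ if every $(x,y)\in X\times Y$ satisfies $x-y\in D$ or $x+y\in S$. The cover is \emph{tight}, of order $r\geq 1$, if $|X|=|Y|=r+1$ and $|D|=|S|=r$.
\end{defn}

The terminology is explained by the following well-known count. The \emph{border points} of $X\times Y$ are the grid points on the boundary of its convex hull.

\begin{lem}\label{lem: border}
If $(D,S)$ covers $X\times Y$, and $|X|,|Y|\geq 2$, then $|D|+|S|\geq |X|+|Y|-2$. If equality holds, then each line of the cover contains exactly two border points, and each border point lies on exactly one line of the cover.
\end{lem}

\begin{proof}
There are $2|X|+2|Y|-4$ border points, and a line of slope $\pm1$ meets the boundary of the convex hull at most twice.
\end{proof}

For a finite set $A$, put $\Pi_A(z)=\prod_{a\in A}(z-a)$. The Coefficient Theorem of Schauz \cite{S}, Laso\'n \cite{L}, and Karasev and Petrov \cite{KP} says, in the case at hand, that if $|X|=|Y|=r+1$ and $\deg f\leq 2r$, then the coefficient of $x^ry^r$ in $f(x,y)$ equals
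\[\sum_{(x,y)\in X\times Y}\frac{f(x,y)}{\Pi_X'(x)\,\Pi_Y'(y)}.\]

\begin{lem}\label{lem: parity}
Let $|X|=|Y|=r+1$ and $|D|=|S|=r$. If $r$ is even, then $(D,S)$ does not cover $X\times Y$. If $r$ is odd, then $(D,S)$ cannot miss exactly one point of $X\times Y$.
\end{lem}

\begin{proof}
Apply the Coefficient Theorem to $f=\Pi_D(x-y)\,\Pi_S(x+y)$. The top-degree part of $f$ is $(x^2-y^2)^r$, so the coefficient of $x^ry^r$ is non-zero precisely when $r$ is even.
\end{proof}

Tight covers therefore have odd order $r=2k+1$. In the examples below we have $X=Y=-X$, and $D=S=\{0\}\cup\pm T$ for a set $T$ of $k$ positive numbers. The covering condition then says that any two distinct positive elements of $X$ have their sum or their difference in $T$. We always assume that the $2k+2$ listed elements of $X$ are distinct.

\begin{ex}\label{ex: 1}
Let $X=\pm\{\rho-i\delta: 0\leq i\leq k\}$, where $\delta>0$. Then $T=\{\delta,2\delta,\dots,k\delta\}$ gives a tight cover.
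\end{ex}

\begin{ex}\label{ex: 2}
Let $X$ be the progression $\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(k+\tfrac32)\}$, with a pair $\pm z$ removed. If the outermost pair is removed, we are back in Example~\ref{ex: 1}. Otherwise $z=k+\tfrac12-\ell$ with $0\leq \ell\leq k$, and we take
\[T=\{1,2,\dots,\ell\}\cup\{\ell+2,\ell+4,\dots,2k-\ell\}.\]
Indeed, let $x>y>0$ be in $X$. If $y>z$, then $x-y\leq \ell$. If $y<z$, then $x\pm y\leq 2k+1-\ell$, and one of these two integers has the parity of $\ell$.
\end{ex}

\begin{ex}\label{ex: 3}
Let $X=\{\pm a\pm b\pm c\}$, where $a,b,c>0$. Then $T=\{2a,2b,2c\}$ gives a tight cover of order $7$.
\end{ex}

These examples prove the `if' part of Theorem~\ref{thm: C}.

\section{Complete moments and symmetry}
We write $e_t(A)$ and $h_t(A)$ for the elementary and the complete symmetric polynomials of degree $t$, evaluated on a finite set $A$. For a real number $q>1$, we put $q^X=\{q^x:x\in X\}$.

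Let $X\subseteq \R$ be a zero-sum set with $2k+2$ elements. For an integer $i$, define
\[
H_i(X)=\begin{cases}
h_{i-k-1}(q^X) & \textrm{ if } i\geq k+1,\\
0 & \textrm{ if } |i|\leq k,\\
-h_{-i-k-1}(q^{-X}) & \textrm{ if } i\leq -k-1.
\end{cases}
\]
In particular $H_{\pm(k+1)}(X)=\pm1$, and $H_{k+2}(X)=\sum_{x\in X}q^x$. The next lemma is a two-sided form of the moment expansion in \cite{N}.

\begin{lem}\label{lem: moments}
Let $X,Y\subseteq\R$ be zero-sum sets with $2k+2$ elements each. Assume that a finite sum $F(x,y)=\sum c_{ij}\,q^{ix+jy}$, with integer exponents $i$ and $j$, vanishes on $X\times Y$. Then, for all integers $a$ and $b$,
\begin{equation}\label{eq: moments}
\sum_{i,j} c_{ij}\,H_{i+a}(X)\,H_{j+b}(Y)=0.
\end{equation}
\end{lem}

\begin{proof}
For $x\in X$, put $w_x=q^{kx}/\Pi_{q^X}'(q^x)$. As $X$ is zero-sum, the elements of $q^X$ have product $1$. By Sylvester's identity, in the form given in the Appendix, $\sum_{x\in X}w_x\,q^{ix}=H_i(X)$ for every integer $i$. Define weights $w'_y$ on $Y$ in the same way. The left-hand side of \eqref{eq: moments} is then the sum of $w_xw'_y\,q^{ax+by}F(x,y)$ over the grid.
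\end{proof}

Translating a grid translates its covers, so there is no loss in assuming that the sides are zero-sum. The main step of the paper is that tightness then forces every symmetry one could hope for.

\begin{thm}\label{thm: sym}
Let $(D,S)$ be a tight cover of $X\times Y$, where $X$ and $Y$ are zero-sum. Then $X=Y=-X$ and $D=S=-D$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: parity}, the order of the cover is $r=2k+1$. Put $D_l=e_l(q^D)$ and $S_l=e_l(q^S)$. The function
\begin{align*}
F(x,y)&=q^{-rx}\prod_{d\in D}(q^{x-y}-q^d)\prod_{s\in S}(q^{x+y}-q^s)\\
&=\sum_{l,m=0}^r(-1)^{l+m}D_lS_m\,q^{(r-l-m)x+(l-m)y}
\end{align*}
vanishes on $X\times Y$. Its exponents $(i,j)$ satisfy $i-j=r-2l$ and $i+j=r-2m$. Hence $i+j$ is odd, and $|i|+|j|\leq 2k+1$.

A term of \eqref{eq: moments} vanishes unless $|i+a|\geq k+1$ and $|j+b|\geq k+1$. For each of the three shifts below, only two terms are left.
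\[
\begin{array}{c|c|c}
(a,b) & (i,j) & (l,m)\\ \hline
(1,0) & (k,k+1),\ (k,-k-1) & (k+1,0),\ (0,k+1)\\
(0,1) & (k+1,k),\ (-k-1,k) & (k,0),\ (r,k+1)\\
(1,1) & (k+1,k),\ (k,k+1) & (k,0),\ (k+1,0)
\end{array}
\]
The three resulting relations, valid for all $q>1$, are
\begin{equation}\label{eq: three}
D_{k+1}=S_{k+1},\qquad D_k=D_r\,S_{k+1},\qquad D_k\sum_{x\in X}q^x=D_{k+1}\sum_{y\in Y}q^y.
\end{equation}

Write $\Sigma D$ and $\Sigma S$ for the sums of the elements of $D$ and $S$. We differentiate the first two relations at $q=1$. The first gives $\Sigma D=\Sigma S$. The second gives
\[\binom{2k}{k-1}\Sigma D=\binom{2k+1}{k+1}\Sigma D+\binom{2k}{k}\Sigma S,\]
which then reduces to $2\binom{2k}{k}\Sigma D=0$. Thus $D_r=q^{\Sigma D}=1$, and so $D_k=S_{k+1}=D_{k+1}>0$. The third relation now reads $\sum_{x\in X}q^x=\sum_{y\in Y}q^y$. Distinct powers of $q$ are linearly independent functions, so $X=Y$.

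The pair $(S,D)$ is a tight cover of $X\times(-Y)$. Applying the above to this cover, we get $X=-Y$ and $S_k=D_{k+1}$. In particular, $D_k=S_k$.

Next, we use Lemma~\ref{lem: border}. Let $\rho=\max X$, and let $x\in X$. The border points $(\rho,x)$ and $(x,\rho)$ both lie on the antidiagonal $\rho+x$. Hence $\rho-x\in D$ and $x-\rho\in D$ are each equivalent to $\rho+x\notin S$. Every diagonal of the cover passes through a border point of one of these two forms, so $D=-D$. Exchanging the roles of $D$ and $S$ gives $S=-S$.

We can therefore write $D=\{0\}\cup\pm T$ and $S=\{0\}\cup \pm T_1$, where $T$ and $T_1$ consist of $k$ positive numbers each. The exponents in $D_k$ are the sums of the $k$-element subsets of $D$, and the largest one is the sum of $T$. Any $k$-element subset arises from $T$ by removing some elements and inserting as many elements of $\{0\}\cup -T$. This lowers the sum by the total absolute value of the elements involved. The same description applies to $S_k$. As $D_k=S_k$, each deficit occurs equally often for $D$ and for $S$.

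Suppose that $T\neq T_1$, and let $t$ be the least number lying in exactly one of them, say in $T$. Count the subsets of deficit $t$. Those involving only elements of absolute value less than $t$ are equally numerous for $D$ and for $S$. For $S$ there are no others. For $D$ there is one more, obtained by removing $t$ and inserting $0$. This contradiction shows that $D=S$.
\end{proof}

\section{The classification of tight covers}
Theorem~\ref{thm: sym} leaves us with a problem about a single set of numbers. The following result solves it. It also completes the proof of Theorem~\ref{thm: C}, since a symmetric set with two elements is of the first kind listed there.

\begin{thm}\label{thm: class}
Let $k\geq 1$. Let $(D,D)$ be a tight cover of $X\times X$ of order $2k+1$, where $X=-X$ and $D=-D$. Put $\rho=\max X$, and let $T$ be the set of positive elements of $D$. Then one of the following holds:
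\begin{itemize}
\item[(i)] for some $\delta>0$, we have $X=\pm\{\rho-i\delta:0\leq i\leq k\}$ and $T=\{\delta,\dots,(k-1)\delta,t^*\}$, where $t^*=k\delta$ or $t^*=2\rho-k\delta$;
\item[(ii)] for some $u>0$, the set $X$ is obtained from $\{\pm\tfrac12u,\pm\tfrac32u,\dots,\pm(k+\tfrac32)u\}$ by removing a pair $\pm z$;
\item[(iii)] $k=3$, $T=\{t_1,t_2,t_3\}$, and $X=\{\tfrac12(\pm t_1\pm t_2\pm t_3)\}$.
\end{itemize}
\end{thm}

\begin{proof}
Note that $0\notin X$, $0\in D$, and $|T|=k$. The hypothesis is that
\begin{equation}\label{eq: cover}
x-y\in D\quad\textrm{or}\quad x+y\in D\qquad (x,y\in X).
\end{equation}
For each of the $k$ elements $z\in X$ with $0<z<\rho$, one of $\rho\pm z$ lies in $T$. By counting, exactly one does, and all of $T$ arises in this way. Thus
\begin{equation}\label{eq: fold}
X=\{\pm\rho\}\cup\pm(\rho-T).
\end{equation}
Let $\rho-u$ be the second largest element of $X$. Put $\sigma=2\rho-u$, and write $t'=\sigma-t$. We see that $T$ contains $u$ or $\sigma$, and that every $t\in T$ satisfies
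\begin{equation}\label{eq: basic}
u\leq t\leq\sigma,\qquad t'+u=2\rho-t\notin T.
\end{equation}
Furthermore, \eqref{eq: cover} for the pair $\rho-u$, $\rho-t$ says that $t-u\in D$ or $t'\in D$.

\smallskip
\emph{Step 1: a decomposition of $T$.} Let $\ell\geq0$ be maximal such that $C=\{u,2u,\dots,\ell u\}$ is contained in $T$. Suppose that both $t$ and $t+u$ are in $T$. By \eqref{eq: basic} applied to $t+u$, the number $t'$ is positive and not in $T$. So $t-u\in D$, which means that $t=u$ or $t-u\in T$. Descending in this way, we find that $t$ and $t+u$ are in $C$. Hence
\begin{equation}\label{eq: isolated}
t\pm u\notin D\qquad (t\in T\setminus C).
\end{equation}
It follows that each $t\in T\setminus C$ has $t'\in \{0\}\cup T$. If $t'=iu$ with $0\leq i\leq \ell$, then $(i+1)u\notin T$ by \eqref{eq: basic}, and so $i=\ell$. Therefore $T$ is a disjoint union
\[T=C\cup E\cup R,\]
where $E$ is either empty or $\{\sigma-\ell u\}$, and $R$ is invariant under the reflection $t\mapsto t'$. Since $T$ contains $u$ or $\sigma$, the set $C\cup E$ is non-empty.

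If $R$ is empty, then (i) holds with $\delta=u$. From now on, we assume that $R$ is non-empty.

We record a criterion for (ii): it holds whenever $\ell\geq1$ and $R$ is an arithmetic progression with first term $(\ell+2)u$ and difference $2u$. Indeed, $\sigma=\min R+\max R$ is then an even multiple of $u$. So $T$ consists of multiples of $u$, and $\rho$ is an odd multiple of $u/2$. By \eqref{eq: fold} and the symmetry of $R$, the set $X$ contains $\rho-C$, $\rho-R$, and $\rho-u-R$. Thus $X$ consists of all the odd multiples of $u/2$ in $[-\rho,\rho]$, with the possible exception of $\pm(\rho-(\ell+1)u)$.

\smallskip
\emph{Step 2: the case $|C\cup E|\geq2$.} Here $\ell\geq 1$, and $T$ contains $2u$ or $\sigma-u=2\rho-2u$. In either case, $\rho-2u\in X$. Let $t\in R$. By \eqref{eq: cover} for the pair $\rho-2u$, $\rho-t$, we have $t-2u\in D$ or $t'-u\in D$. The latter is ruled out by \eqref{eq: isolated}. As $t-2u>-u$, we deduce that $t-2u\in\{0\}\cup T$.

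We cannot have $t-2u\in E$, for then $t'=(\ell-2)u$ would not be in $R$. If $t-2u\in\{0\}\cup C$, then $t=(\ell+2)u$, because $t\notin C$ and $(\ell+1)u\notin T$. So every $t\in R$ other than $(\ell+2)u$ has $t-2u\in R$, and the criterion for (ii) applies.

\smallskip
\emph{Step 3: the case $|C\cup E|=1$.} Now $T=R\cup\{t^*\}$, where $t^*$ is $u$ or $\sigma$. Put $v=\min R$. Then $u<v$, and $\max R=v'<\sigma$. For each $t\in R$, both $\rho-t$ and $\rho-u-t=-(\rho-t')$ are in $X$. We apply \eqref{eq: cover} to the pair $\rho-v$, $\rho-t'$, and to the pair $\rho-u-v$, $\rho-u-t'$. The outcome is that either $t'-v\in D$, or both $t-v+u$ and $t-v-u$ are in $D$. Put
\[B=\{t\in R: t'-v\notin D\}.\]

Let $t\in B$. The number $w=t-v+u$ belongs to $D$, and $u\leq w<t$. So either $w=u$, that is $t=v$, or else $w\in R$. In the latter case $w'-v=t'-u\notin D$ by \eqref{eq: isolated}, and so $w\in B$. Consequently, if $B$ is non-empty, then $t^*=u$ and $B$ is an arithmetic progression with first term $v$ and difference $v-u$. If $B$ has a second term $t=2v-u$, then $t-v-u=v-2u$ is an element of $D$ lying strictly between $-u$ and $v$. It is not $0$, by \eqref{eq: isolated}, so it is $u$. We have shown that
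\[|B|\geq 2\quad\textrm{implies}\quad v=3u.\]

Now let $t\in R\setminus B$. Then $t'-v\in D$ and $0\leq t'-v<\sigma$, while $t'-v\neq u$ by \eqref{eq: isolated}. So $t'=v$ or $t'-v\in R$. After reflecting, this says that $t=v'$ or $t+v\in R$. Thus, if we start anywhere in $R$ and keep adding $v$, we stay in $R$ until we reach $v'$ or an element of $B$.

If $B$ is empty, it follows that $R=\{v,2v,\dots,(k-1)v\}$ and $\sigma=kv$. Then $u=2\rho-kv$, and (i) holds with $\delta=v$.

If $B$ is non-empty, then $v\in B$. So $v'-v\notin D$, and $v'$ cannot be reached from any other element of $R$. Hence each element of $R\setminus\{v'\}$ has the form $b-iv$, with $b\in B$ and $i\geq 0$. If $B=\{v\}$, then $T=\{u,v,v'\}$. These three numbers add up to $2\rho$, so (iii) holds by \eqref{eq: fold}. Otherwise $B=\{3u,5u,\dots\}$ has at least two terms, and the elements of $R\setminus\{v'\}$ are multiples of $u$ between $3u$ and $\max B$. The even multiples are excluded by \eqref{eq: isolated}, so $R=B\cup\{v'\}$. By the symmetry of $R$, its two largest elements differ by $2u$, just as its two smallest do. The criterion for (ii) applies, with $\ell=1$.
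\end{proof}

\section{Gardner's conjecture}\label{sec: G}
Throughout this section $n=2r+1$, where $r=2k+1$ is odd, and the board is $\{-r,\dots,r\}^2$. We assume that there is a good placement with at most $n$ queens, and we work towards a contradiction.

A row, column, diagonal or antidiagonal is \emph{full} if it carries two queens. Every empty square lies on a full line. Let $X$ and $Y$ be the coordinates of the columns and of the rows that are not full. Let $D$ and $S$ be the sets of full diagonals and full antidiagonals.

\begin{lem}\label{lem: reduce}
The pair $(D,S)$ is a tight cover of $X\times Y$ of order $r$, with $X=Y=-X$ and $D=S=-D$. There are exactly $2r$ queens, and each of them lies on four full lines.
\end{lem}

\begin{proof}
Call a queen \emph{lonely} if it lies on no full line, and let $\lambda$ be the number of lonely queens. In each of the four directions, there are at most $r-\lfloor\lambda/2\rfloor$ full lines. In particular, $|X|,|Y|\geq r+1$. The points of $X\times Y$ missed by $(D,S)$ are precisely the squares of the lonely queens.

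Suppose that $\lambda\geq1$, and single out one lonely queen. The other $\lambda-1$ can be covered by adding at most $\lfloor\lambda/2\rfloor$ lines to each of $D$ and $S$. These lines avoid the chosen queen, as they are not full. We add further lines avoiding that queen until $|D|=|S|=r$, and we pass to an $(r+1)\times(r+1)$ subgrid containing it. Exactly one point is now missed, contrary to Lemma~\ref{lem: parity}.

So $\lambda=0$, and $(D,S)$ covers $X\times Y$. By Lemma~\ref{lem: border}, the cover is tight of order $r$. Thus there are exactly $r$ full lines in each direction, and there are $2r$ or $2r+1$ queens.

Let $\alpha$ and $\beta$ be the means of $X$ and $Y$. By Theorem~\ref{thm: sym}, $D$ is symmetric about $\alpha-\beta$, and $S$ is symmetric about $\alpha+\beta$. As $r$ is odd, these centers belong to $D$ and $S$, so they are integers. The coordinates of the full columns add up to $-(r+1)\alpha$, and those of the full rows add up to $-(r+1)\beta$.

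If there are $2r+1$ queens then, in each direction, exactly one occupied line is not full. Let these be the column $x^*$, the row $y^*$, the diagonal $d^*$, and the antidiagonal $s^*$. If there are $2r$ queens, set these four numbers equal to $0$. Summing $x-y$ over the queens in two ways, we get
\[2r(\alpha-\beta)+d^*=-2(r+1)(\alpha-\beta)+x^*-y^*.\]
Thus $(4r+2)(\alpha-\beta)=x^*-y^*-d^*$, and the right-hand side is at most $4r$ in absolute value. Hence $\alpha=\beta$ and $d^*=x^*-y^*$. In the same way, $\alpha=-\beta$ and $s^*=x^*+y^*$.

So $X$ and $Y$ are zero-sum, and Theorem~\ref{thm: sym} gives the claimed symmetries. If there were $2r+1$ queens, then $(x^*,y^*)$ would be a point of $X\times Y$ missed by $(D,S)$. Therefore there are $2r$ queens, and the $r$ full lines in any given direction contain them all.
\end{proof}

Let $Z$ and $T$ be the sets of positive elements of $X$ and $D$. We sum the parallelogram law $(x-y)^2+(x+y)^2=2x^2+2y^2$ over the queens. By Lemma~\ref{lem: reduce}, the result is
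\begin{equation}\label{eq: par}
\sum_{t\in T}t^2+2\sum_{z\in Z}z^2=2\sum_{z=1}^r z^2.
\end{equation}
This identity eliminates all but one of the grids in the classification.

\begin{lem}\label{lem: odd}
The set $X$ consists of the odd integers in $[-r,r]$.
\end{lem}

\begin{proof}
The set $Z$ has $k+1$ elements, and $\{1,\dots,r\}$ contains only $k$ even numbers. So it suffices to show that the elements of $X$ all have the same parity. This is clear if $k=0$. For $k\geq1$, we go through the cases of Theorem~\ref{thm: class}.

In case (ii), the elements of $X$ are integers and odd multiples of $u/2$, and two of them differ by $u$ or by $2u$. When $k\geq 1$ and the difference $u$ occurs, $u$ is an integer, hence an even one. If it does not occur, then $k=1$ and $X=\{\pm\tfrac12u,\pm\tfrac52u\}$, so $u$ is again an even integer. Either way, the elements of $X$ have the same parity.

In case (iii), we have $\sum_{z\in Z}z^2=\sum_{t\in T}t^2$. Then \eqref{eq: par} reads $3\sum_{t\in T}t^2=280$, which is impossible.

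In case (i), $\delta$ is an integer, and we are done if it is even. Assume that $\delta$ is odd, and put $\gamma=2\rho-k\delta$. Since $\rho-k\delta>-\rho$ and $\rho\leq r$, we have
\[1\leq\gamma\leq 4k+2-k\delta.\]
Put $\varepsilon=0$ if $t^*=k\delta$, and $\varepsilon=1$ otherwise. The sums in \eqref{eq: par} are
\begin{align*}
\sum_{t\in T}t^2&=\frac{k(k+1)(2k+1)}{6}\,\delta^2+\varepsilon(\gamma^2-k^2\delta^2),\\
\sum_{z\in Z}z^2&=\frac{k(k+1)(k+2)}{12}\,\delta^2+\frac{k+1}{4}\,\gamma^2.
\end{align*}
After division by $(k+1)/2$, the identity \eqref{eq: par} becomes
\begin{equation}\label{eq: dioph}
k(k+1)\delta^2+\gamma^2+\frac{2\varepsilon(\gamma^2-k^2\delta^2)}{k+1}=\frac{32k^2+40k+12}{3}.
\end{equation}
The left-hand side increases with $\gamma$, and the right-hand side exceeds $10k^2+13k+4$.

If $\delta\geq5$, then $\delta=5$ and $k=\gamma=1$. The left-hand side of \eqref{eq: dioph} is $51$ or $27$, whereas the right-hand side is $28$.

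If $\delta=3$, then $\gamma\leq k+2\leq k\delta$. The left-hand side is at most $9k(k+1)+(k+2)^2=10k^2+13k+4$.

If $\delta=1$ and $\varepsilon=0$, then the left-hand side is at most $k(k+1)+(3k+2)^2=10k^2+13k+4$.

Finally, let $\delta=1$ and $\varepsilon=1$. If $\gamma=3k+2$, then $Z=\{k+1,\dots,r\}$. All the queens then lie in $[-k,k]^2$, so the diagonal $t^*=\gamma$ cannot be full. Otherwise $\gamma\leq 3k$, because $\gamma\equiv k\bmod 2$. The right-hand side of \eqref{eq: dioph} then exceeds the left-hand side by at least
\[\frac{2k^3-9k^2+49k+12}{3(k+1)}>0.\]
So $\delta$ cannot be odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: G}]
By Lemmas~\ref{lem: reduce} and~\ref{lem: odd}, all the queens have even coordinates. We divide all coordinates by $2$, and we keep the notation $D$ for the rescaled set of full diagonals. For a queen at $(x,y)$, put $d=x-y$ and $s=x+y$. As we run over the queens, each of $x$ and $y$ takes every integer value in $[-k,k]$ twice, and each of $d$ and $s$ takes every value in $D$ twice.

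The rescaled grid consists of the points whose coordinates are odd multiples of $\tfrac12$, of absolute value at most $k+\tfrac12$. Since it is covered, any two integers of opposite parity whose absolute values add up to at most $r$ include an element of $D$. Let $a+1$ be the least positive odd integer not in $D$, and let $b+1$ be the least positive even integer not in $D$. Then $a+b\geq r$. On the other hand, $D$ contains the $a$ odd integers in $(-a,a)$ and the $b$ even integers in $(-b,b)$. As $|D|=r$, these are all its elements, and $a+b=r$.

The parallelogram law gives $\sum_{d\in D}d^2=2\sum_{x=-k}^kx^2$, that is,
\[\frac{a^3-a}{3}+\frac{b^3-b}{3}=\frac{r^3-r}{6}.\]
Since $a^3+b^3=r^3-3rab$, this amounts to
\begin{equation}\label{eq: ab}
6ab=r^2-1.
\end{equation}

We now compare two evaluations of the sum of $\big||d|-|s|\big|$ over the queens. Firstly, $\max\{|d|,|s|\}=|x|+|y|$ has sum $4k(k+1)=r^2-1$, while $|d|+|s|$ has sum $2(a^2+b^2-1)$. Hence
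\begin{equation}\label{eq: exact}
\sum_{\textrm{queens}}\big||d|-|s|\big|=2(r^2-1)-2(a^2+b^2-1)=4ab.
\end{equation}

Secondly, for any number $\theta$ we have
\begin{equation}\label{eq: tri}
\big||d|-|s|\big|\leq\big||d|-\theta\big|+\big||s|-\theta\big|,
\end{equation}
with equality if and only if $\theta$ lies between $|d|$ and $|s|$, endpoints included. Call a queen \emph{odd} or \emph{even}, according to the common parity of $d$ and $s$. For the odd queens we take $\theta=\theta_1:=a/2$. For the even queens we take $\theta=\theta_0$, the even one of the two integers $(b\pm1)/2$. Summing arithmetic progressions, we find that
\[
\sum_{d\in D \textrm{ odd}}\big||d|-\theta_1\big|=\begin{cases}a^2/4 & \textrm{ if $\theta_1$ is even,}\\ a^2/4-1 & \textrm{ if $\theta_1$ is odd,}\end{cases}
\qquad
\sum_{d\in D \textrm{ even}}\big||d|-\theta_0\big|=\frac{b^2-1}{4}.
\]
So the right-hand sides of \eqref{eq: tri} add up to at most $a^2+b^2-1$. By \eqref{eq: ab}, this bound equals $r^2-1-2ab=4ab$. In view of \eqref{eq: exact}, $\theta_1$ is even, and equality holds in \eqref{eq: tri} for every queen.

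A queen on a coordinate axis has $|d|=|s|$, so this common value is its threshold $\theta$. As $\theta_1$ is even, such a queen is an even one, and $|d|=|s|=\theta_0$. Each axis carries two queens. Hence $\theta_0>0$, and there are queens on all four squares $(\pm\theta_0,0)$ and $(0,\pm\theta_0)$. They fill the four lines $x\pm y=\pm\theta_0$. Every other even queen therefore has one of $|d|$, $|s|$ strictly below $\theta_0$, and the other strictly above.

It follows that $D$ has as many even elements of absolute value less than $\theta_0$ as it has of absolute value greater than $\theta_0$. This means that $\theta_0-1=b-1-\theta_0$, or $b=2\theta_0$. But $b$ is odd.

This contradiction shows that $m_3(n)\geq n+1$ for $n\equiv3\bmod 4$. The remaining assertions follow from Theorem~\ref{thm: known}.
\end{proof}

\section*{Appendix: Sylvester's identity with negative exponents}
The first two cases of the following formula are Sylvester's identity, whose history is recounted in \cite{N}. Lemma~\ref{lem: moments} needs the third case as well, so we include the short, standard proof.

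Let $A$ be a set of $r+1$ non-zero real numbers with product $P$, and put $A^{-1}=\{a^{-1}:a\in A\}$. Then, for every integer $m$,
\[
\sum_{a\in A}\frac{a^m}{\Pi_A'(a)}=\begin{cases}
h_{m-r}(A) & \textrm{ if } m\geq r,\\
0 & \textrm{ if } 0\leq m<r,\\
(-1)^rP^{-1}\,h_{-m-1}(A^{-1}) & \textrm{ if } m<0.
\end{cases}
\]

\begin{proof}
Denote the left-hand side by $M_m$. We expand both sides of the partial fraction decomposition
\[\frac{1}{\Pi_A(z)}=\sum_{a\in A}\frac{1}{\Pi_A'(a)\,(z-a)}\]
first at infinity, and then at zero. This gives
\begin{align*}
\sum_{t\geq0}h_t(A)\,z^{-r-1-t}&=\sum_{m\geq0}M_m\,z^{-m-1},\\
(-1)^{r+1}P^{-1}\sum_{t\geq0}h_t(A^{-1})\,z^t&=-\sum_{t\geq0}M_{-t-1}\,z^t.
\end{align*}
It remains to compare coefficients.
\end{proof}

\end{document}
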